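\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bounded cohomology and uniform deformations of the pentagon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study whether the rigidity of finite dimensional unitary solutions of the pentagon equation persists in infinite dimension, when distances are measured in operator norm. We show that the multiplicative unitary of an amenable locally compact group, or of a coamenable compact quantum group of Kac type, is equivalent to every multiplicative unitary within distance $1/250$. We also show that an amenable $C^*$-tensor category is determined by its $F$-matrices up to a uniform error of $1/30$. Both results come from explicit bounded homotopies on the deformation complexes, and they extend the rigidity theorems of \c{S}tefan, Blanchard and Ocneanu. In the opposite direction, we prove that the multiplicative unitary and the $F$-matrices of $SU_q(2)$ depend analytically on $q\in(0,1)$ in operator norm. Hence rigidity can fail for a quantum group which is both amenable and coamenable. It can also fail in the Kac case when coamenability is dropped.
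\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find out what remains of Ocneanu rigidity when the finiteness assumptions are removed.

The pentagon equation has two standard unitary forms. The first defines the \emph{multiplicative unitaries} of Baaj and Skandalis \cite{BS}, which encode a locally compact group or quantum group in a single operator $W$. The second is the coherence condition on the associator of a $C^*$-tensor category, whose blocks are the \emph{$F$-matrices}. In the finite case neither can be deformed. For semisimple and cosemisimple Hopf algebras this is due to \c{S}tefan \cite{St}, who showed that the Gerstenhaber--Schack cohomology \cite{GS} vanishes. Blanchard \cite{Bl} obtained a quantitative version for Hopf $C^*$-algebras. For fusion categories it is Ocneanu's theorem, proved in \cite{ENO} through the cohomology of Davydov \cite{Da} and of Crane and Yetter \cite{CY}. Recent work on deformations and rigidity in tensor categories, such as \cite{AGP} and \cite{FGSW}, is algebraic and relies on finiteness or separability.

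In infinite dimension the answer depends on the topology. If only each matrix coefficient is required to vary continuously, there is no rigidity, as the quantum groups $SU_q(2)$ show (see \cite{Bl2}). In the perturbation theory of operator algebras initiated by Kadison and Kastler \cite{KK}, one asks instead for closeness in norm. With this topology, amenable algebras are rigid \cite{Ch}, \cite{Jo}, and so are the unitary representations of amenable groups \cite{Ka}. For von Neumann algebras, bounded Hochschild cohomology has recently been shown to vanish with no amenability assumption at all \cite{OAI}. The situation is summarized in the following table.

\vspace{0.4cm}
\begin{center}
\begin{tabular}{|c|c|c|}\hline
structure & finite case & infinite case, in norm\\ \hline
algebra & classical & Christensen, Johnson\\ \hline
quantum group & \c{S}tefan, Blanchard & Sections 4 and 7\\ \hline
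tensor category & Ocneanu & Sections 5 and 7\\ \hline
\end{tabular}
\end{center}
\vspace{0.4cm}

The problem we address is that of the last two boxes. Are two multiplicative unitaries which are close in norm necessarily equivalent, and are two tensor categories with uniformly close $F$-matrices necessarily equivalent? If not, is amenability enough to make them so? These questions are implicit in the works above rather than formally posed there, and we know of no earlier answer in infinite dimension.

The answers turn out to be different for the two structures. For tensor categories, amenability is enough (Theorem~\ref{thm:cat}) and cannot be omitted (Theorem~\ref{thm:suq}). For quantum groups we prove rigidity for all amenable locally compact groups, for all coamenable compact quantum groups of Kac type, and for their duals (Corollary~\ref{cor:mu}). The nearby operator may be any multiplicative unitary, with no regularity or Haar weight assumed. However, amenability and coamenability together do not suffice: the multiplicative unitaries of $SU_q(2)$, $0<q<1$, are mutually inequivalent and form a path which is analytic in norm (Theorem~\ref{thm:suq}). The path can not be continued to $q=1$, where rigidity holds.

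Let us indicate where the methods come from. The homotopy of Section 5 is Ocneanu's \cite{ENO}, with the sum over all simple objects replaced by an average over the F{\o}lner sets of Hiai and Izumi \cite{HI}. Similar averages of partial traces appear in \cite{NY}. The passage from a bounded homotopy to rigidity, by a quadratically convergent iteration, is the method of \cite{Jo} and \cite{Ka}. The counterexample rests on a uniform version of the crystal limit $q\to0$ of \cite{DJM}. Continuity in $q$ for finitely many matrix coefficients at a time is known \cite{Gi}, \cite{MY}. What we need is an estimate that is independent of the spins.

The paper is organized as follows. Section 2 fixes the notation. In Section 3 we define uniform rigidity and isolate two elementary estimates. Sections 4 and 5 contain the cohomological constructions and the rigidity theorems, for multiplicative unitaries and for associators respectively. In Section 6 we estimate the Clebsch--Gordan coefficients of $SU_q(2)$, and in Section 7 we construct the non trivial deformations. Section 8 lists what is left open.

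\section{Basic concepts from quantum groups and tensor categories}

\subsection{}
Let $H,K$ be Hilbert spaces and $\mu$ a state on $B(H)$, not necessarily normal. The slice map $\id\otimes\mu:B(K\otimes H)\to B(K)$ is defined by
\[
\omega\big((\id\otimes\mu)(X)\big)=\mu\big((\omega\otimes\id)(X)\big),\qquad \omega\in B(K)_* .
\]
It is a unital, $*$-preserving contraction and a $B(K)$-bimodule map. If $K$ is itself a tensor product, it commutes with slicing any factor of $K$ by a normal functional. Since an operator is determined by its normal slices, identities involving $\id\otimes\mu$ remain valid in the presence of an additional tensor factor. On $H^{\otimes3}$ we use the leg notation, and $\mu_i$ denotes the slice map on the $i$-th leg.

\subsection{}
\begin{defn}
A {\sl multiplicative unitary} on $H$ is a unitary $W\in B(H\otimes H)$ such that
\[
W_{12}W_{13}W_{23}=W_{23}W_{12}.
\]
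Two of them, $V$ and $W$, are {\sl equivalent} if $V=(u\otimes u)W(u\otimes u)^*$ for some unitary $u$. The {\sl dual} of $W$ is $\Sigma W^*\Sigma$, where $\Sigma$ is the flip.
\end{defn}

We write $\widehat M$ for the von Neumann algebra generated by the slices $(\omega\otimes\id)(W)$, $\omega\in B(H)_*$. Thus $W\in B(H)\bar\otimes\widehat M$.

\begin{ex}
For a locally compact group $G$, take $H=L^2(G)$ and $(W\xi)(s,t)=\xi(s,s^{-1}t)$. Let $\lambda$ be the left regular representation. Then $W$ is the operator valued function $s\mapsto\lambda_s$, the algebra $\widehat M$ is generated by the $\lambda_s$, and $W(\lambda_s\otimes1)W^*=\lambda_s\otimes\lambda_s$.
\end{ex}

\begin{ex}\label{ex:cqg}
Let $G$ be a compact quantum group, with Hopf $*$-algebra $\Pol(G)$, Haar state $h$ and GNS space $(H,\Omega)$; see \cite{NT}. Its multiplicative unitary is given by $W(a\Omega\otimes\xi)=\Delta(a)(\Omega\otimes\xi)$. We have $\widehat M=L^\infty(G)$, and $W(y\otimes1)W^*=\Delta(y)$ for $y\in\widehat M$. The reduced $C^*$-algebra of $G$ is the closure of the space of slices of $W$. So equivalent multiplicative unitaries come from isomorphic Hopf $*$-algebras $\Pol(G)$.

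Recall that $G$ is of {\sl Kac type} if $h$ is a trace. In this case the matrix $(u_{ij}^*)$ is unitary for every finite dimensional unitary representation $(u_{ij})$, and $G$ is coamenable if and only if $L^\infty(G)$ is injective \cite{Ru}.
\end{ex}

\subsection{}
By a $C^*$-tensor category $\C$ we mean a rigid one with simple unit, closed under finite direct sums and subobjects \cite{NT}. We take it to be strict. For an object $U$, let $R_U:\mathbf 1\to\bar U\otimes U$ and $\bar R_U:\mathbf 1\to U\otimes\bar U$ be a standard solution of the conjugate equations, and let $d(U)=\|R_U\|^2$. The partial trace
\[
\Tr_U:\End(U\otimes Y)\to\End(Y),\qquad \Tr_U(T)=(R_U^*\otimes1)(1_{\bar U}\otimes T)(R_U\otimes1),
\]
is a positive map with $\Tr_U(1)=d(U)1$. The categorical trace $\tr$ is preserved by left and right partial traces.

For a set $F$ of isomorphism classes of simple objects, put $|F|=\sum_{U\in F}d(U)^2$. For $X$ simple, let $\mathrm{bd}_XF$ be the set of simple $U$ such that $U\otimes X$ has a simple summand $V$ with exactly one of $U,V$ in $F$.

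\begin{defn}
The category $\C$ is {\sl amenable} if there is a net of finite non empty sets $F_i$ such that $|\mathrm{bd}_XF_i|/|F_i|\to0$ for every simple $X$.
\end{defn}

By \cite[\S4]{HI}, this agrees with the usual definition, namely that the fusion matrix of each object $X$ has norm $d(X)$. Fusion categories, representation categories of compact groups and pointed categories over amenable groups are amenable.

\section{Uniform deformations of multiplicative unitaries and associators}

\subsection{}
\begin{defn}
A multiplicative unitary $W$ on $H$ is {\sl uniformly rigid} if there is $\eps>0$ such that every multiplicative unitary $V$ on $H$ with $\|V-W\|\le\eps$ is equivalent to $W$.
\end{defn}

Duality preserves distances and equivalence. So $W$ is uniformly rigid if and only if its dual is, with the same $\eps$.

\subsection{}
For $n\ge1$, let $C^n_b(\C)$ be the $C^*$-algebra of uniformly bounded natural families
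\[
a_{X_1,\dots,X_n}\in\End(X_1\otimes\cdots\otimes X_n).
\]
Such a family, and its norm, are determined by its values on simple objects. There are unital $*$-homomorphisms $\partial_0,\dots,\partial_{n+1}:C^n_b(\C)\to C^{n+1}_b(\C)$, given on $(X_0,\dots,X_n)$ by
\begin{gather*}
\partial_0a=1\otimes a_{X_1,\dots,X_n},\qquad \partial_{n+1}a=a_{X_0,\dots,X_{n-1}}\otimes1,\\
\partial_ia=a_{X_0,\dots,X_{i-1}\otimes X_i,\dots,X_n}\quad(1\le i\le n).
\end{gather*}

\begin{defn}
A {\sl unitary associator} on $\C$ is a unitary $\Phi\in C_b^3(\C)$ such that
\[
(\partial_0\Phi)(\partial_2\Phi)(\partial_4\Phi)=(\partial_3\Phi)(\partial_1\Phi).
\]
Its {\sl twist} by a unitary $J\in C^2_b(\C)$ is
\[
\Phi^J=(\partial_2J)(\partial_0J)\,\Phi\,(\partial_3J)^*(\partial_1J)^*.
\]
We call $\C$ {\sl uniformly rigid} if there is $\eps>0$ such that $(\C,\Phi)$ is unitarily monoidally equivalent to $\C$ for every unitary associator $\Phi$ with $\|\Phi-1\|\le\eps$.
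\end{defn}

Notice that $\Phi^J$ is obtained by transporting $\Phi$ along the identity functor with tensor structure $J$. So it is again a unitary associator, and it defines an equivalent category. By naturality, $\partial_0J$ commutes with $\partial_2J'$ and $\partial_3J$ commutes with $\partial_1J'$, for any $J,J'\in C_b^2(\C)$. Hence $(\Phi^J)^{J'}=\Phi^{J'J}$.

\begin{rem}\label{rem:F}
Let $\C'$ be another $C^*$-tensor category with the same fusion rules, and choose orthonormal bases of the multiplicity spaces $\Hom(Z,X\otimes Y)$ in both categories. This identifies the underlying $C^*$-categories together with their tensor product functors. The associator of $\C'$ then becomes a unitary associator $\Phi$ on $\C$, and $\|\Phi-1\|$ is the supremum of the norms $\|F'-F\|$ over all pairs of corresponding $F$-matrices.
\end{rem}

\subsection{}
The following estimates will be used for both structures. For a unitary $U$, we call $(U-U^*)/2$ its {\sl skew part}. Its norm is at most $\|U-1\|$.

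\begin{lem}\label{lem:taylor}
In a unital $C^*$-algebra the following holds.

(i) Let $U_1,\dots,U_5$ be unitaries with $\|U_i-1\|\le\eps$ and $U_1U_2U_3=U_4U_5$. Then their skew parts satisfy $\|A_1+A_2+A_3-A_4-A_5\|\le4\eps^2$.

(ii) Let $U$ be a unitary with $\|U-1\|\le\eps$ and skew part $A$, and let $P,Q$ be skew-adjoint of norm at most $r$. Then
\[
\|U-e^Pe^{-Q}\|\le\|A-(P-Q)\|+\tfrac12\eps^2+2r^2 .
\]
\end{lem}

\begin{proof}
(i) Put $X_i=U_i-1$. Then $U_4U_5=1+X_4+X_5+X_4X_5$, while
\[
U_1U_2U_3=1+X_1+X_2+X_3+X_1X_2+(U_1U_2-1)X_3.
\]
Hence $\|X_1+X_2+X_3-X_4-X_5\|\le4\eps^2$, and we take skew-adjoint parts.

(ii) We have $U=1+A-\frac12(U-1)^*(U-1)$. The second derivative of $t\mapsto e^{tP}e^{-tQ}$ has norm at most $4r^2$, so that $\|e^Pe^{-Q}-1-(P-Q)\|\le2r^2$.
\end{proof}

\section{Cohomology theory for the deformations of a multiplicative unitary}

\subsection{}
Let us fix a multiplicative unitary $W$ on $H$. For a unitary $U$ on $H\otimes H$, the operator $UW$ is multiplicative if and only if
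\begin{equation}\label{eq:pentU}
U_{12}\cdot W_{12}U_{13}W_{12}^*\cdot W_{12}W_{13}U_{23}W_{13}^*W_{12}^*=U_{23}\cdot W_{23}U_{12}W_{23}^* .
\end{equation}
This leads us to consider the maps
\[
B(H)\xrightarrow{\ \delta\ }B(H^{\otimes2})\xrightarrow{\ D\ }B(H^{\otimes3})
\]
defined by
\begin{align*}
\delta b&=b\otimes1+1\otimes b-W(b\otimes1+1\otimes b)W^*,\\
DA&=A_{12}+W_{12}A_{13}W_{12}^*+W_{12}W_{13}A_{23}W_{13}^*W_{12}^*-A_{23}-W_{23}A_{12}W_{23}^*.
\end{align*}
Both are $*$-preserving, and $\|D\|\le5$. For $b$ skew-adjoint, $(e^{tb}\otimes e^{tb})W(e^{tb}\otimes e^{tb})^*$ is multiplicative for all real $t$. Differentiating \eqref{eq:pentU} at $t=0$ gives $D\delta b=0$. By linearity, $D\delta=0$.

\subsection{}
To contract this complex we need a state that is invariant in two different senses.

\begin{defn}
A {\sl double mean} for $W$ is a state $\mu$ on $B(H)$ such that
\begin{description}
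\item[M1] $(\id\otimes\mu)\big(W(1\otimes x)W^*\big)=\mu(x)1$ for all $x\in B(H)$;
\item[M2] $(\id\otimes\mu)\big(W^*(1\otimes x)W\big)=\mu(x)1$ for all $x\in B(H)$;
\item[M3] $(\id\otimes\mu)\big(W(y\otimes1)W^*\big)=\mu(y)1$ for all $y\in\widehat M$.
\end{description}
\end{defn}

\begin{prop}\label{prop:means}
The multiplicative unitary of $G$ has a double mean in each of the following cases:

(i) $G$ is a coamenable compact quantum group of Kac type;

(ii) $G$ is an amenable locally compact group.
\end{prop}

\begin{proof}
(i) Let $E:B(H)\to L^\infty(G)$ be a conditional expectation and put $\mu=h\circ E$. Condition M3 is the invariance of $h$. Since $h$ is a trace, $\mu(ax)=\mu(xa)$ for $a\in L^\infty(G)$ and $x\in B(H)$. In the Peter--Weyl basis of the first leg, $W$ is a direct sum of irreducible unitary representations $(u_{ij})$. So M1 and M2 can be checked entry by entry. By the unitarity of $(u_{ij}^*)$,
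\begin{align*}
\sum_j\mu(u_{ij}\,x\,u_{kj}^*)&=\mu\Big(x\sum_ju_{kj}^*u_{ij}\Big)=\delta_{ik}\,\mu(x),\\
\sum_j\mu(u_{ji}^*\,x\,u_{jk})&=\mu\Big(x\sum_ju_{jk}u_{ji}^*\Big)=\delta_{ik}\,\mu(x).
\end{align*}

(ii) By Reiter's condition, there are compactly supported probability densities $f_i$ on $G$ whose left translates satisfy $\|t\cdot f_i-f_i\|_1\to0$, uniformly for $t$ in compact sets. For each neighbourhood $N$ of the identity, choose a unit vector $\eta_N$ supported in $N$, and define normal states
\[
\omega_{i,N}(x)=\int f_i(s)\,\langle x\lambda_s\eta_N,\lambda_s\eta_N\rangle\,ds .
\]
Let $\mu=\lim_i\lim_N\omega_{i,N}$, the limits being weak$^*$ limits along cofinal ultrafilters. We have
\[
|\omega_{i,N}(\lambda_t^*x\lambda_t)-\omega_{i,N}(x)|\le\|t\cdot f_i-f_i\|_1\|x\|,
\]
and likewise for $t^{-1}$. Integrating in $t$ against an $L^1$ function and passing to the limit gives M1 and M2.

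For M3, let $\zeta$ be a unit vector, with vector state $\omega_\zeta$, and put $\theta=\lambda_s\eta_N$. Then
\[
\|W^*(\theta\otimes\zeta)-\theta\otimes\lambda_s^*\zeta\|\le\sup_{v\in N}\|\lambda_v^*\lambda_s^*\zeta-\lambda_s^*\zeta\|.
\]
The right hand side tends to $0$ as $N$ shrinks, uniformly for $s$ in the support of $f_i$. Therefore, for fixed $i$,
\[
(\omega_{i,N}\otimes\omega_\zeta)\big(W(y\otimes1)W^*\big)-\omega_{i,N}(y)\longrightarrow0 .
\]
For $y\in\widehat M$, the operator $W(y\otimes1)W^*$ is invariant under the flip, because this is so for $y=\lambda_s$. We may thus exchange the two states, and M3 follows.
\end{proof}

\subsection{}
\begin{lem}\label{lem:natural}
Let $\mu$ be a double mean and $A\in B(H\otimes H)$. Put $A^\natural=\mu_3(W_{23}A_{12}W_{23}^*)$. Then $A^\natural_{12}$ commutes with $W_{23}$.
\end{lem}

\begin{proof}
Slicing the first leg by normal functionals, it is enough to show that $x^\natural\otimes1$ commutes with $W$, where $x\in B(H)$, $Y=W(x\otimes1)W^*$ and $x^\natural=(\id\otimes\mu)(Y)$. Since $W_{12}W_{13}=W_{23}W_{12}W_{23}^*$, we have
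\[
W(x^\natural\otimes1)W^*=\mu_3\big(W_{12}W_{13}(x\otimes1\otimes1)W_{13}^*W_{12}^*\big)=\mu_3(W_{23}Y_{12}W_{23}^*).
\]
Now $Y\in B(H)\bar\otimes\widehat M$. So by M3 the last expression equals $x^\natural\otimes1$.
\end{proof}

\begin{prop}\label{prop:homW}
If $W$ has a double mean, there is a $*$-preserving linear map $\kappa:B(H^{\otimes2})\to B(H)$ such that
\[
\|\kappa A\|\le3\|A\|,\qquad\|A-\delta\kappa A\|\le7\|DA\|.
\]
In particular, $\ker D=\mathrm{im}\,\delta$.
\end{prop}

\begin{proof}
Put $b=(\id\otimes\mu)(A)$. By M1, $\mu_3(W_{13}A_{23}W_{13}^*)=1\otimes b$. Applying $\mu_3$ to the five terms of $DA$, we obtain
\[
\mu_3(DA)=A+W(b\otimes1)W^*+W(1\otimes b)W^*-1\otimes b-A^\natural .
\]
In other words,
\begin{equation}\label{eq:step1}
A=\delta b+B+\mu_3(DA),\qquad\text{where } B=A^\natural-b\otimes1 .
\end{equation}
It follows that $\|B\|\le2\|A\|$. Since $D\delta=0$, it also follows that $\|DB\|\le6\|DA\|$.

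By Lemma~\ref{lem:natural}, $B_{12}$ commutes with $W_{23}$. So the first and last terms of $DB$ cancel, and
\[
W_{12}^*(DB)W_{12}=B_{13}+W_{13}B_{23}W_{13}^*-W_{12}^*B_{23}W_{12}.
\]
Put $c=(\mu\otimes\id)(B)$ and apply $\mu_2$, using M2 on the last term. This gives
\[
\mu_2\big(W_{12}^*(DB)W_{12}\big)=B+W(1\otimes c)W^*-1\otimes c .
\]
Applying $\mu_1$ to the identity $B_{12}W_{23}=W_{23}B_{12}$ shows that $c\otimes1$ commutes with $W$. Hence the right hand side is $B-\delta c$, and $\|B-\delta c\|\le6\|DA\|$. Together with \eqref{eq:step1}, this proves the proposition with $\kappa A=b+c$.
\end{proof}

\begin{thm}\label{thm:mu}
Let $W$ be a multiplicative unitary on $H$ which has a double mean, and let $V$ be any multiplicative unitary on $H$ with $\|V-W\|\le1/250$. Then $V=(u\otimes u)W(u\otimes u)^*$ for a unitary $u$ with $\|u-1\|\le6\|V-W\|$.
\end{thm}

\begin{proof}
Let $\eps=\|V-W\|$, and let $A$ be the skew part of $U=VW^*$. By \eqref{eq:pentU} and Lemma~\ref{lem:taylor}(i), $\|DA\|\le4\eps^2$. So $b=\kappa A$ is skew-adjoint, with $\|b\|\le3\eps$ and $\|A-\delta b\|\le28\eps^2$.

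Put $u_0=e^b$, $P=b\otimes1+1\otimes b$ and $Q=WPW^*$. Then $P-Q=\delta b$, both $P$ and $Q$ have norm at most $6\eps$, and
\[
(u_0\otimes u_0)W(u_0\otimes u_0)^*=e^Pe^{-Q}W.
\]
By Lemma~\ref{lem:taylor}(ii), the multiplicative unitary $V_1=(u_0\otimes u_0)^*V(u_0\otimes u_0)$ satisfies
\[
\|V_1-W\|=\|U-e^Pe^{-Q}\|\le\big(28+\tfrac12+72\big)\eps^2\le\eps/2 .
\]
Repeating the argument, we get unitaries $u_n$ with $\|u_n-1\|\le3\cdot2^{-n}\eps$, and successive conjugates $V_n$ of $V$ with $\|V_n-W\|\le2^{-n}\eps$. The products $u_0u_1\cdots u_n$ converge in norm to the required unitary $u$.
\end{proof}

\begin{cor}\label{cor:mu}
The multiplicative unitaries of amenable locally compact groups and of coamenable compact quantum groups of Kac type, as well as their duals, are uniformly rigid with $\eps=1/250$.
\end{cor}

\section{Cohomology theory for the deformations of the associator}

\subsection{}
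With the coboundary $\partial=\sum_i(-1)^i\partial_i$, the spaces $C^n_b(\C)$ form the bounded part of the Davydov--Yetter complex of $\C$. Let us assume in this section that $\C$ is amenable, and fix a F{\o}lner net $(F_i)$ and a cofinal ultrafilter. Given an object $Y$ and a uniformly bounded family $T_U\in\End(U\otimes Y)$ indexed by the simple objects, define
\[
m(T)=\lim_i\frac1{|F_i|}\sum_{U\in F_i}d(U)\,\Tr_U(T_U)\ \in\End(Y).
\]
The limit exists because $\End(Y)$ is finite dimensional, and $\|m(T)\|\le\sup_U\|T_U\|$. We extend $T$ to all objects by naturality.

\begin{lem}\label{lem:inv}
For $X$ simple, the family $T'_U=T_{U\otimes X}\in\End(U\otimes X\otimes Y)$ satisfies $m(T')=1_X\otimes m(T)$.
\end{lem}

\begin{proof}
For simple objects $U,V$, let $w_\alpha:V\to U\otimes X$, $1\le\alpha\le N_{UX}^V$, be a maximal family of isometries with orthogonal ranges. Define a positive map $\End(V\otimes Y)\to\End(X\otimes Y)$ by
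\[
\Theta_{U,V}(S)=\sum_\alpha\Tr_U\big((w_\alpha\otimes1)S(w_\alpha^*\otimes1)\big).
\]
Its norm is $\|\Theta_{U,V}(1)\|=N^V_{UX}\,d(V)/d(X)$. By naturality,
\begin{equation}\label{eq:sumV}
\Tr_U(T'_U)=\sum_V\Theta_{U,V}(T_V).
\end{equation}
We claim that summing over the other index gives
\begin{equation}\label{eq:sumU}
\sum_Ud(U)\,\Theta_{U,V}(S)=d(V)\,1_X\otimes\Tr_V(S).
\end{equation}
Indeed, put
\begin{align*}
z_\alpha&=(1_{\bar U}\otimes w_\alpha^*)(R_U\otimes1_X):X\to\bar U\otimes V,\\
y_\alpha&=(1_{\bar U}\otimes\bar R_V^*)(z_\alpha\otimes1_{\bar V}):X\otimes\bar V\to\bar U .
\end{align*}
By the conjugate equations, $z_\alpha=(y_\alpha\otimes1_V)(1_X\otimes R_V)$. Therefore
\begin{align*}
\Theta_{U,V}(S)&=\sum_\alpha(z_\alpha^*\otimes1_Y)(1_{\bar U}\otimes S)(z_\alpha\otimes1_Y)\\
&=\sum_\alpha(1_X\otimes R_V^*\otimes1_Y)(y_\alpha^*y_\alpha\otimes S)(1_X\otimes R_V\otimes1_Y).
\end{align*}
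By Frobenius reciprocity, the $y_\alpha$ form a basis of $\Hom(X\otimes\bar V,\bar U)$. Moreover,
\[
\tr(y_\alpha y_\beta^*)=\tr(z_\beta^*z_\alpha)=\tr(w_\beta w_\alpha^*)=\delta_{\alpha\beta}\,d(V).
\]
Hence $\sum_U\sum_\alpha d(U)\,y_\alpha^*y_\alpha=d(V)\,1_{X\otimes\bar V}$, which proves \eqref{eq:sumU}.

Let now $F$ be a finite set of simple objects. By \eqref{eq:sumV} and \eqref{eq:sumU}, the difference
\[
\sum_{U\in F}d(U)\Tr_U(T'_U)-\sum_{V\in F}d(V)\,1_X\otimes\Tr_V(T_V)
\]
is a sum of terms $\pm d(U)\Theta_{U,V}(T_V)$, over the pairs with exactly one of $U,V$ in $F$. Only $U\in\mathrm{bd}_XF$ contribute, and $\sum_VN^V_{UX}d(V)/d(X)=d(U)$. So the difference has norm at most $|\mathrm{bd}_XF|\sup_V\|T_V\|$. Take $F=F_i$, divide by $|F_i|$ and pass to the limit.
\end{proof}

\begin{prop}\label{prop:homC}
There are $*$-preserving contractions $s:C^n_b(\C)\to C^{n-1}_b(\C)$, $n\ge2$, such that $s\partial+\partial s=\id$ on $C^n_b(\C)$ for all $n\ge2$.
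\end{prop}

\begin{proof}
Let $(sa)_{X_1,\dots,X_{n-1}}$ be $m$ applied to the family $U\mapsto a_{U,X_1,\dots,X_{n-1}}$. It is natural, since partial traces are. Directly from the definition, $s\partial_0a=a$ and $s\partial_ia=\partial_{i-1}sa$ for $2\le i\le n+1$. By Lemma~\ref{lem:inv}, the latter identity also holds for $i=1$. It remains to take the alternating sum.
\end{proof}

\subsection{}
\begin{thm}\label{thm:cat}
Let $\C$ be an amenable $C^*$-tensor category and $\Phi$ a unitary associator on $\C$ with $\|\Phi-1\|\le1/30$. Then $\Phi^J=1$ for a unitary $J\in C^2_b(\C)$ with $\|J-1\|\le2\|\Phi-1\|$. In particular, $\C$ is uniformly rigid.
\end{thm}

\begin{proof}
Let $\eps=\|\Phi-1\|$, and let $A$ be the skew part of $\Phi$. By Lemma~\ref{lem:taylor}(i), $\|\partial A\|\le4\eps^2$. So $j=sA$ is skew-adjoint, with $\|j\|\le\eps$ and $\|A-\partial j\|=\|s\partial A\|\le4\eps^2$.

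Put $J_0=e^{-j}$, $P=\partial_0j+\partial_2j$ and $Q=\partial_1j+\partial_3j$. The two summands of $P$ commute, and so do those of $Q$. Hence $\Phi^{J_0}=e^{-P}\Phi e^Q$. Since $P-Q=\partial j$, Lemma~\ref{lem:taylor}(ii) gives
\[
\|\Phi^{J_0}-1\|=\|\Phi-e^Pe^{-Q}\|\le\big(4+\tfrac12+8\big)\eps^2\le\eps/2 .
\]
By iteration we get unitaries $J_n$ with $\|J_n-1\|\le2^{-n}\eps$ and $\Phi^{J_n\cdots J_0}\to1$. We take $J=\lim J_n\cdots J_0$.
\end{proof}

By Remark~\ref{rem:F}, the theorem has the following concrete form.

\begin{cor}
Let $\C,\C'$ be $C^*$-tensor categories with the same fusion rules, one of them amenable. If, for some orthonormal bases of the multiplicity spaces, corresponding $F$-matrices always differ by at most $1/30$ in operator norm, then $\C$ and $\C'$ are unitarily monoidally equivalent.
\end{cor}

\section{The Clebsch--Gordan coefficients as functions of $q$}

\subsection{}
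Let $0<q<1$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$. For $j\in\frac12\mathbb Z_{\ge0}$, let $H_j$ be the Hilbert space with orthonormal basis $\xi^j_m$, $m=-j,\dots,j$. It does not depend on $q$. The algebra $U_q(\mathfrak{su}_2)$ acts on it by
\[
K\xi^j_m=q^m\xi^j_m,\qquad E\xi^j_m=\sqrt{[j-m][j+m+1]}\;\xi^j_{m+1},\qquad F=E^*,
\]
and its coproduct is given by $\Delta K=K\otimes K$ and $\Delta E=E\otimes K+K^{-1}\otimes E$. The unitary intertwiner
\[
C^{j_1j_2}(q):H_{j_1}\otimes H_{j_2}\longrightarrow\bigoplus_{j=|j_1-j_2|}^{j_1+j_2}H_j
\]
has real entries $C=C(j_1m_1,j_2m_2\,|\,jm)$, where $m=m_1+m_2$.

These entries are given by the $q$-analogue of Racah's formula (\cite{KR}; see also \cite[\S3.4]{KS}). To state it, we associate to an integer $z$ the six integers
\begin{align*}
a&=z,& b&=j-j_2+m_1+z,& c&=j-j_1-m_2+z,\\
x&=j_1+j_2-j-z,& y&=j_1-m_1-z,& w&=j_2+m_2-z.
\end{align*}
Their sum is $L=j_1+j_2+j$. Let $R$ run through the nine sums of one of $a,b,c$ with one of $x,y,w$. These do not depend on $z$: they are the six numbers $j_1\pm m_1$, $j_2\pm m_2$, $j\pm m$ and the three numbers $L-2j_1$, $L-2j_2$, $L-2j$. The formula reads
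\begin{multline}\label{eq:racah}
C=q^{\frac12(j_1+j_2-j)(L+1)+j_1m_2-j_2m_1}\left(\frac{[2j+1]\prod_R[R]!}{[L+1]!}\right)^{1/2}\\
\times\sum_z\frac{(-1)^zq^{-z(L+1)}}{[a]!\,[b]!\,[c]!\,[x]!\,[y]!\,[w]!},
\end{multline}
where the sum is over those $z$ for which all six integers are non negative.

We will also need the renormalized coefficients
\[
\widetilde C(j_1m_1,j_2m_2\,|\,jm)=q^{-m_1}\left(\frac{[2j_2+1]}{[2j+1]}\right)^{1/2}C(j_1m_1,j_2m_2\,|\,jm).
\]
We regard them as the entries of an operator
\[
\widetilde C^{j_1j}(q):\bigoplus_{j_2=|j_1-j|}^{j_1+j}H_{j_2}\longrightarrow H_{j_1}\otimes H_j,\qquad
\xi^{j_2}_{m_2}\longmapsto\sum_{m_1}\widetilde C\;\xi^{j_1}_{m_1}\otimes\xi^j_{m_1+m_2}.
\]

\subsection{}
The main point is that the large powers of $q$ in \eqref{eq:racah} cancel term by term. Put $f_n=\prod_{i=1}^n(1-q^{2i})$ and
\[
\rho_z=\frac{\big(\prod_Rf_R\,/\,f_{L+1}\big)^{1/2}}{f_af_bf_cf_xf_yf_w}.
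\]

\begin{lem}\label{lem:exponent}
We have
\begin{align*}
C&=(1-q^{4j+2})^{1/2}\sum_z(-1)^z\,q^{\,xy+xw+yw+x}\,\rho_z,\\
\widetilde C&=(1-q^{4j_2+2})^{1/2}\sum_z(-1)^z\,q^{\,xy+xw+yw+y}\,\rho_z .
\end{align*}
\end{lem}

\begin{proof}
In \eqref{eq:racah}, substitute
\[
[n]!=\frac{q^{-n(n-1)/2}f_n}{(1-q^2)^{n}},\qquad[2j+1]=\frac{q^{-2j}(1-q^{4j+2})}{1-q^2}.
\]
Since $\sum_RR=3L$, the powers of $1-q^2$ cancel. The exponent of $q$ in the term indexed by $z$ is the sum of three contributions.

The explicit powers of $q$ contribute
\[
\tfrac12(x-a)(L+1)+\tfrac12\big((a+y)(a+w)-(b+x)(c+x)\big).
\]
The factor $[2j+1]^{1/2}$ contributes $-j=-\frac12(b+c+y+w)$. With $t$ running through $a,b,c,x,y,w$, the factorials contribute
\begin{multline*}
\tfrac12\sum_tt(t-1)-\tfrac14\sum_RR(R-1)+\tfrac14L(L+1)\\
=\tfrac12(ab+ac+bc+xy+xw+yw)+\tfrac12L .
\end{multline*}
Using $L=a+b+c+x+y+w$, the linear terms add up to $x$ and the quadratic terms add up to $xy+xw+yw$. This proves the first formula. In passing to $\widetilde C$, the exponent increases by $j-j_2-m_1=y-x$.
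\end{proof}

\begin{prop}\label{prop:holo}
The operators $\bigoplus_{j_1,j_2}C^{j_1j_2}(q)$ and $\bigoplus_{j_1,j}\widetilde C^{j_1j}(q)$ extend to functions on the disc $|q|<1$ which take bounded values and are holomorphic in operator norm.
\end{prop}

\begin{proof}
Define the square roots in Lemma~\ref{lem:exponent} through the principal branches of $\log(1-q^{2i})$. Then every matrix entry is holomorphic in the disc. A locally bounded family of operators with holomorphic matrix entries is holomorphic in norm. So it is enough to bound the norms for $|q|\le r<1$, independently of the spins.

Let $\Lambda=-\sum_{i\ge1}\log(1-r^{2i})$. Each $\log f_n$, and each $\log(1-q^{2i})$, has modulus at most $\Lambda$. Hence in both formulas of Lemma~\ref{lem:exponent} the factor multiplying the power of $q$ has modulus at most $e^{12\Lambda}$.

The operator $C^{j_1j_2}$ is a direct sum of blocks with fixed $m$. In such a block, the integer $n=j_1+j_2-j$ determines $j$, and the integer $p=\min(j_1-m_1,j_2+m_2)$ determines $m_1$. So we may label rows by $n$ and columns by $p$. We have $x=n-z$ and $\min(y,w)=p-z$, with $z\le\min(n,p)$. Therefore
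\[
xy+xw+yw+x\ge x+\min(y,w)=|n-p|+2\big(\min(n,p)-z\big).
\]
Summing over $z$, the $(n,p)$ entry has modulus at most $e^{12\Lambda}r^{|n-p|}/(1-r^2)$. By Schur's test, the block has norm at most
\[
\frac{e^{12\Lambda}}{1-r^2}\cdot\frac{1+r}{1-r}.
\]

The operator $\widetilde C^{j_1j}$ is a direct sum of blocks with fixed $m_2$. Now $n=j_1-m_1$ determines $m_1$, and $p=\min(j_1+j_2-j,\,j_2+m_2)$ determines $j_2$. We have $y=n-z$ and $\min(x,w)=p-z$. So the same estimate applies, with $x$ and $y$ interchanged.
\end{proof}

\section{Non trivial uniform deformations}

\subsection{}
The matrix coefficients $u^j_{ab}$ of the representations $H_j$ form a basis of $\Pol(SU_q(2))$. With our conventions, the coproduct, the product and the Haar state are given by
\begin{gather*}
\Delta u^j_{ab}=\sum_cu^j_{ac}\otimes u^j_{cb},\\
u^{j_1}_{a_1b_1}u^{j_2}_{a_2b_2}=\sum_jC(j_1a_1,j_2a_2\,|\,ja)\,C(j_1b_1,j_2b_2\,|\,jb)\,u^j_{ab},\\
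h\big((u^j_{ab})^*u^{j'}_{a'b'}\big)=\delta_{jj'}\delta_{aa'}\delta_{bb'}\,\frac{q^{-2a}}{[2j+1]},
\end{gather*}
where $a=a_1+a_2$ and $b=b_1+b_2$ in the second line; see \cite[Chapter 4]{KS}. So the vectors $e^j_{ab}=q^a[2j+1]^{1/2}u^j_{ab}\Omega$ form an orthonormal basis of $L^2(SU_q(2))$. Sending $e^j_{ab}$ to $\xi^j_a\otimes\xi^j_b$ identifies this space with $H=\bigoplus_jH_j\otimes H_j$ for every $q$. Let $W_q$ be the resulting multiplicative unitary on $H$.

Recall that $SU_q(2)$ is amenable, being compact, and that it is also coamenable \cite[\S2.7]{NT}.

\begin{thm}\label{thm:suq}
(i) The map $q\mapsto W_q$ is real analytic in operator norm on $(0,1)$, and the $W_q$ are mutually inequivalent.

(ii) The direct sum of all the $F$-matrices of $\Rep\,SU_q(2)$, in the bases given by the Clebsch--Gordan coefficients, is real analytic in operator norm on $(0,1)$, and these categories are mutually inequivalent.

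Consequently, for $0<q\le1$, the multiplicative unitary of $SU_q(2)$ and the category $\Rep\,SU_q(2)$ are uniformly rigid if and only if $q=1$.
\end{thm}

\begin{proof}
(i) The normalization of $e^j_{ab}$ does not depend on $b$. So by Example~\ref{ex:cqg},
\begin{multline*}
W_q\big(e^{j_1}_{a_0b_1}\otimes e^{j_2}_{a_2b_2}\big)=\sum_{a_1}e^{j_1}_{a_0a_1}\otimes u^{j_1}_{a_1b_1}e^{j_2}_{a_2b_2}\\
=\sum_{a_1,j}\widetilde C(j_1a_1,j_2a_2\,|\,ja)\,C(j_1b_1,j_2b_2\,|\,jb)\;e^{j_1}_{a_0a_1}\otimes e^j_{ab}.
\end{multline*}
Hence $W_q$ factors as
\[
H\otimes H\longrightarrow\bigoplus_{(j_1,j_2,j)}H_{j_1}\otimes H_{j_2}\otimes H_j\longrightarrow H\otimes H,
\]
where the middle sum is over the triples with $H_j\subset H_{j_1}\otimes H_{j_2}$ and carries the indices $a_0,a_2,b$. The first arrow applies $C^{j_1j_2}(q)$ to the indices $b_1,b_2$. The second applies $\widetilde C^{j_1j}(q)$ to the indices $j_2,a_2$. Both are analytic in norm by Proposition~\ref{prop:holo}.

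The quantum dimension of the only two dimensional irreducible representation is $q+q^{-1}$. It is an invariant of the Hopf $*$-algebra, and it determines $q\in(0,1)$. So the $W_q$ are mutually inequivalent.

(ii) The two ways of decomposing $H_{j_1}\otimes H_{j_2}\otimes H_{j_3}$ give two unitaries, each a product of two direct sums of amplified Clebsch--Gordan operators. By definition, one of them times the inverse of the other is $\bigoplus_j1_{H_j}\otimes F^{j_1j_2j_3}_j(q)$. Analyticity, uniformly in the spins, follows again from Proposition~\ref{prop:holo}. The object $H_{1/2}$ is the only simple object whose square has exactly two simple summands, and $d(H_{1/2})=q+q^{-1}$. So the categories are mutually inequivalent.

By (i), (ii) and Remark~\ref{rem:F}, uniform rigidity fails for $q<1$. For $q=1$ it holds by Corollary~\ref{cor:mu} and Theorem~\ref{thm:cat}.
\end{proof}

Notice that $\Rep\,SU_q(2)$ is amenable precisely when $q=1$, because the fusion matrix of $H_{1/2}$ has norm $2$. Within this family, uniform rigidity of the category is thus equivalent to its amenability.

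\subsection{}
Let us finally show that coamenability cannot be omitted in the Kac case. We adapt the quantum double torus of Hajac and Masuda \cite{HM}, replacing $\mathbb Z^2$ by a surface group in order to use the bounded area cocycle \cite{Gr}.

Let $\Gamma$ be the fundamental group of a closed hyperbolic surface of genus two, chosen so that a reflection $\tau$ of the hyperbolic plane normalizes $\Gamma$. For instance, take the double of a pair of pants. Put $\alpha(g)=\tau g\tau$, fix a point $o$ on the axis of $\tau$, and let $c(g,k)$ be the signed area of the geodesic triangle $(o,go,gko)$. Then $c$ is a normalized $2$-cocycle with $|c|\le\pi$ and $c(\alpha g,\alpha k)=-c(g,k)$. Its value on the fundamental class is $\pm4\pi$. So $\omega_\theta=e^{i\theta c}$ is not a coboundary for $0<\theta<1/2$.

Let $A_\theta=\mathbb C[\Gamma]\oplus\mathbb C[\Gamma,\omega_\theta]$, where the second summand is the twisted group algebra. Denote by $a^0_g$ and $a^1_g$ the canonical unitaries of the two summands. With upper indices taken modulo $2$, put
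\[
\Delta a^r_g=\sum_sa^s_g\otimes a^{r+s}_{\alpha^sg},\qquad h(a^r_g)=\tfrac12\delta_{g,e}.
\]
The map $\Delta$ is coassociative. It is a $*$-homomorphism because $\omega_\theta(g,k)\,\omega_\theta(\alpha g,\alpha k)=1$. The counit is $a^r_g\mapsto\delta_{r,0}$, the antipode is $a^r_g\mapsto(a^r_{\alpha^rg})^*$, and $h$ is a faithful invariant tracial state. Hence $A_\theta=\Pol(G_\theta)$ for a compact quantum group $G_\theta$ of Kac type.

\begin{thm}
The multiplicative unitary of the compact quantum group of Kac type $G_0$ is not uniformly rigid.
\end{thm}

\begin{proof}
The vectors $e^r_g=\sqrt2\,a^r_g\Omega$ form an orthonormal basis, which identifies the GNS spaces for all $\theta$. In this basis, the multiplicative unitary of $G_\theta$ is
\[
V_\theta(e^r_g\otimes e^t_k)=\omega_\theta(\alpha^sg,k)^t\;e^s_g\otimes e^t_{\alpha^s(g)k},\qquad s=r+t,\quad t\in\{0,1\}.
\]
Therefore $\|V_\theta-V_0\|\le\pi|\theta|$.

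The space of $*$-characters of $A_0$ is a disjoint union of two tori $\Hom(\Gamma,\mathbb T)\cong\mathbb T^4$. For $0<\theta<1/2$, a character of $\mathbb C[\Gamma,\omega_\theta]$ would trivialize $\omega_\theta$. So the character space of $A_\theta$ is a single torus. Hence $A_\theta\not\cong A_0$, and $V_\theta$ is not equivalent to $V_0$.
\end{proof}

\section{Concluding remarks}

We have given sufficient conditions for uniform rigidity and shown that their hypotheses cannot simply be dropped. We have not characterized the uniformly rigid objects, and the following points remain open.

\begin{description}
\item[1] We do not know whether every Kac algebra which is both amenable and coamenable has a uniformly rigid multiplicative unitary. Proposition~\ref{prop:means} covers only the compact, the discrete, the commutative and the cocommutative ones.

\item[2] It is natural to expect that Theorem~\ref{thm:suq} holds for the Drinfeld--Jimbo deformation of every compact semisimple Lie group. Rigidity at $q=1$ is covered by our theorems. For $q<1$ one would need a higher rank version of Proposition~\ref{prop:holo}, and our proof of it uses a formula special to rank one.

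\item[3] No attempt has been made to optimize the constants $1/250$ and $1/30$.
\end{description}

\end{document}
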